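\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{problem}{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathbf d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Vol}{Vol}

\title{Four minimal spheres in $S^3$ by separation of sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
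We give a simpler proof of the theorem of Wang and Zhou that a three-sphere with a bumpy metric, or with positive Ricci curvature, contains four embedded minimal two-spheres. Multiplicity is excluded by subtracting from the area a small term that measures the variance of the height in finitely many tiny balls. The only min-max regularity theory needed is that of Simon and Smith.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Yau's 1982 list of problems contains the following question.

\begin{problem}[{\cite[Problem 89]{Yau82}}]
Does every Riemannian manifold diffeomorphic to $S^3$ contain four distinct embedded minimal two-spheres?
\end{problem}

A metric is \emph{bumpy} if no closed embedded minimal surface carries a nonzero Jacobi field. Such metrics are generic \cite{Whi91,Whi17}. Wang and Zhou \cite{WZ23} answered the question for bumpy metrics and for metrics of positive Ricci curvature. We give a new proof of their theorem, in the general form in which they obtained it.

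\begin{thmx}[Wang--Zhou]\label{thm:A}
Let $g$ be a metric on $S^3$ in which every stable embedded minimal two-sphere is nondegenerate. Then $(S^3,g)$ contains at least four distinct embedded minimal two-spheres. This applies in particular if $g$ is bumpy or $\Ric_g>0$.
\end{thmx}

The first minimal sphere was found by Simon and Smith \cite{Smi82}; see \cite{CD03,DP10}. A second was found by White \cite{Whi91} when $\Ric_g>0$, and by Haslhofer and Ketover \cite{HK19} when $g$ is bumpy. More recently, Wang and Zhou \cite{WZ26} obtained two for every metric, and Talipov \cite{Tal26} bounded the areas of the four spheres under curvature assumptions.

The round spheres in $S^3$ give rise to four widths $\omega_1\le\dots\le\omega_4$ (Section \ref{ss:widths}). Each is the mass of a union of minimal spheres with multiplicities, and the difficulty is that different widths might be multiples of the area of one sphere. Wang and Zhou exclude this by developing a min-max theory for surfaces of prescribed mean curvature and fixed genus. Those surfaces are only $C^{1,1}$ and may touch themselves on large sets, and their construction rests on the regularity theories of \cite{SS23,WZ23b}. We prove the multiplicity statement needed for Theorem \ref{thm:A} directly.

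\begin{thmx}\label{thm:B}
Let $1\le k\le4$. Suppose that $(S^3,g)$ contains only finitely many embedded minimal two-spheres of area at most $\omega_k$, and that each of them is nondegenerate and unstable. Then one of them has area exactly $\omega_k$.
\end{thmx}

\begin{remark}
The multiplicity one theorem of \cite{WZ23} also covers higher genus and stable components, and we do not reprove it in that generality. Our proof of Theorem \ref{thm:A} uses no result of \cite{WZ23,SS23,WZ23b}. It also does without free boundary min-max theory, mean curvature flow with surgery, the catenoid estimate and the Smale conjecture, all of which enter the original proof.
\end{remark}

\subsection{Sketch of the proof}
Suppose that $\omega_k$ is realized only by varifolds $m\Gamma$ with $m\ge2$. Since $\Gamma$ is unstable, the sheets would lose area by moving apart. This gain is global, so the combinatorial argument of Almgren and Pitts cannot use it. We make it local.

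Choose many balls of a tiny radius $r$ centered on $\Gamma$. In each ball, subtract from the area $\kappa r^{-2}$ times the variance of the height over $\Gamma$, truncated at a small level. We take $|\log r|^{-1}\ll\kappa\ll1$, and the two inequalities have different roles.
\begin{itemize}
\item Since $\kappa\ll1$, the Poincar\'e inequality shows that a single sheet barely feels the new term. Together with the instability of $\Gamma$ outside the balls, this forces the new min-max varifold to be exactly $m\Gamma$ again. Inside the balls, this step uses only the first variation formula.
\item Since $\kappa|\log r|\gg1$, pulling two sheets apart near any one ball lowers the new functional. The combinatorial argument forbids this when there are enough balls.
\end{itemize}
Spheres that converge to $m\Gamma$ as varifolds need not have sheets to pull apart. We create the sheets by an explicit isotopy, which expands a thin vertical tube around a well chosen line at almost no cost in area. To make that cost admissible, we first pass to a constrained minimizer and show that it is smooth.

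Theorem \ref{thm:A} follows from Theorem \ref{thm:B} and the Borsuk--Ulam theorem when there is no stable minimal sphere. Otherwise we cut along a stable sphere and attach a long cap.

Several ideas are borrowed. Perturbing the area to remove multiplicity, and comparing the top and bottom sheets, come from \cite{Zho20,WZ23}; see also \cite{Sha17}. Logarithmic cutoffs are used against multiplicity in \cite{KMN20}. The combinatorial argument is from \cite{Pit81,CD03,CGK18}. The blow-up of heights follows \cite{All72}, the choice of a center by averaging follows \cite{FF60}, and restoring a constraint by a distant variation is a device of \cite{Alm76}. The long cap is a variant of Song's cylindrical end \cite{Son23}, and the overall plan of Section \ref{sec:spheres} is that of \cite{HK19,WZ23}. To our knowledge, the variance functional and its use in Sections \ref{sec:limit} and \ref{sec:mult} are new.

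\subsection{Outline of the paper}
Section \ref{sec:prelim} defines the perturbed functional. Sections \ref{sec:minmax} and \ref{sec:am} run the standard min-max argument for it. Section \ref{sec:limit} identifies the min-max varifold. Theorem \ref{thm:B} is proved in Section \ref{sec:mult} and Theorem \ref{thm:A} in Section \ref{sec:spheres}. The appendix contains two combinatorial lemmas.

\section{Preliminaries}\label{sec:prelim}

We fix notation, recall two facts about minimal spheres, and introduce the functional.

\subsection*{Notations}
\begin{itemize}
\item $M=(S^3,g)$. A \emph{sphere} is a smoothly embedded two-sphere.
\item Surfaces are identified with their varifolds. The metric $\dd$ induces varifold convergence on sets of bounded mass.
\item For a tangent two-plane $S$, the symbols $\nabla^S$, $\dv_S$, $\tr_S$ denote the gradient, divergence and trace along $S$.
\item $J=\Delta+|A|^2+\Ric(\nu,\nu)$ is the Jacobi operator of a minimal sphere $\Gamma$.
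\item A varifold is \emph{smooth} in an open set $G$ if it is a properly embedded minimal surface with integer multiplicities there.
\item $V_j\to m\Gamma$ \emph{smoothly in $G$} if, near each compact subset of $G$ and for large $j$, $V_j$ is the sum of $m$ normal graphs $u_j^1\le\dots\le u_j^m$ over $\Gamma$ that tend smoothly to zero.
\end{itemize}
We often use two standard facts. A domain that carries a positive Jacobi field is stable. A test function on a surface can be cut off logarithmically near a point with an arbitrarily small change in $H^1$.

\subsection{Minimal spheres}

\begin{theorem}[{\cite{CS85}, \cite[Theorem 1.1]{Whi18}}]\label{thm:compact}
Let $g_j\to g$ smoothly, and let $\Gamma_j$ be $g_j$-minimal spheres of bounded area. A subsequence converges as varifolds to $m\Gamma$, where $\Gamma$ is a $g$-minimal sphere. If $m=1$ the convergence is smooth, and if $m\ge2$ then $\Gamma$ is stable.
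\end{theorem}

\begin{lemma}\label{lem:frankel}
If $M$ has no stable minimal sphere of area at most $\Lambda$, then any two minimal spheres of area at most $\Lambda$ intersect.
\end{lemma}
\begin{proof}
Two disjoint ones bound a copy of $S^2\times[0,1]$. Pushing both inward by their first eigenfunctions lowers their areas and makes the region strictly mean convex. A boundary sphere is homologically nontrivial in this region. Minimizing in its isotopy class \cite{MSY82} gives a stable minimal sphere of area less than $\Lambda$.
\end{proof}

\subsection{The perturbed functional}\label{ss:F}
Let $P\subset M$ be finite, and attach to each $p\in P$ a minimal sphere $\Gamma_p\ni p$. For each of these spheres fix a smooth function on $M$ that vanishes only on the sphere and is the signed distance nearby. Denote by $t_p$ the function of $\Gamma_p$.

Let $\kappa\le1/8$, $r$ and $\tau$ be positive constants. We assume that the balls $B_{3r}(p)$ are disjoint and that $t_p$ is the signed distance on $B_{3r}(p)$. Put
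\[
K=\kappa r^{-2},\qquad E=\bigcup_{p\in P}\overline B_r(p),\qquad \chi_p=\chi\big(\dist(\cdot,p)/r\big)^2,
\]
where $0\le\chi\le1$ is a fixed cutoff, equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$. Define
\begin{equation}\label{eq:Q}
Q_p(V)=K\min_{a\in\R}\Big\{\int\chi_p(t_p-a)^2\,d\|V\|+r^4a^2\Big\}.
\end{equation}
The minimum is attained at
\[
a_p(V)=\frac{\int\chi_pt_p\,d\|V\|}{r^4+\int\chi_p\,d\|V\|}\in[-r,r].
\]
The term $r^4a^2$ only serves to make $Q_p$ a smooth function of three integrals.

Fix a smooth function $\Theta$ with $0\le\Theta'\le1$, such that $\Theta(s)=s$ for $s\le1$ and $\Theta$ is constant for $s\ge2$. Our functional is
\begin{equation}\label{eq:F}
\F(V)=\|V\|(M)-\sum_{p\in P}\tau\,\Theta\big(Q_p(V)/\tau\big).
\end{equation}
It is continuous, and $0\le\|V\|(M)-\F(V)\le2\tau|P|$. For $P=\emptyset$ it is the area. Its first variation along a vector field $X$ is
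\begin{equation}\label{eq:first}
\delta\F_V(X)=\int\big((1-U)\dv_SX-X\cdot\nabla U\big)\,dV,\qquad U=\sum_p\theta_pK\chi_p(t_p-a_p)^2,
\end{equation}
where $a_p=a_p(V)$ and $\theta_p=\Theta'(Q_p(V)/\tau)$. With $C$ independent of $r,\kappa,\tau$,
\begin{equation}\label{eq:U}
0\le U\le\tfrac12,\qquad |\nabla U|\le C\sum_p\theta_pK\chi_p^{1/2}|t_p-a_p|.
\end{equation}
We call $V$ \emph{$r$-stationary} if the integral in \eqref{eq:first} vanishes for all $X$, with $a_p=a_p(V)$ and some choice of $\theta_p\in[0,1]$. Stationary varifolds and $\F$-stationary varifolds are both $r$-stationary.

Differentiating along the segment from $V$ to $V'$ and using $U\le\frac12$ gives
\begin{equation}\label{eq:mono}
\|V\|\le\|V'\|\quad\Longrightarrow\quad \F(V')-\F(V)\ge\tfrac12\big(\|V'\|(M)-\|V\|(M)\big).
\end{equation}
An open set is \emph{admissible} if, for each $p$, it either contains $B_r(p)$ or is disjoint from it. When diffeomorphisms supported in disjoint admissible sets are composed, their effects on $\F$ add. A diffeomorphism supported in $M\setminus E$ changes $\F$ and the area by the same amount.

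\section{Min-max and tightening}\label{sec:minmax}

In this section we define the widths and pull a minimizing sequence tight.

\subsection{Min-max problem}\label{ss:widths}
Let $\mathbb S^3\subset\R^4$ be the unit sphere. For $x=[a_0:a]\in\mathbb{RP}^4$, the set $S_x=\{y\in\mathbb S^3:a_0+a\cdot y=0\}$ is a round sphere, a point or empty. It depends continuously on $x$ as a varifold.

\begin{definition}
A \emph{$k$-sweepout} is a family $\Phi(x)=\psi_x(S_x)$, $x\in X$, with the following properties. The diffeomorphisms $\psi_x:\mathbb S^3\to M$ depend continuously on $x$. The set $X\subset\mathbb{RP}^4$ is compact, and every odd continuous map from its preimage $\widetilde X\subset\mathbb S^4$ to $\R^k$ has a zero. We set
\[
\omega_k(\F)=\inf_\Phi\max_{x\in X}\F(\Phi(x)),
\]
and write $\omega_k$ when $\F$ is the area. A sequence of $k$-sweepouts is \emph{minimizing} if its maxima tend to $\omega_k(\F)$.
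\end{definition}

By the Borsuk--Ulam theorem, we may take for $X$ any linear $\mathbb{RP}^k$ with $k\le4$. Clearly $\omega_1\le\dots\le\omega_4$, and these numbers depend continuously on $g$.

\begin{lemma}\label{lem:bisect}
For each small ball $B\subset M$ there is $c>0$ with the following property. Every $k$-sweepout restricts to a $(k-1)$-sweepout all of whose slices have area at least $c$ in $B$. In particular $\omega_1>0$.
\end{lemma}
\begin{proof}
For $(a_0,a)\in\widetilde X$, let $\Omega^\pm=\psi_x(\{\pm(a_0+a\cdot y)>0\})$. The function $h=\Vol(\Omega^+\cap B)-\Vol(\Omega^-\cap B)$ is odd and continuous. An odd map $\{h=0\}\to\R^{k-1}$ extends to an odd map $f$ on $\widetilde X$, and $(f,h)$ has a zero. So $\{h=0\}$ defines a $(k-1)$-sweepout. Its slices bisect $B$, and the relative isoperimetric inequality gives $c$.
\end{proof}

\subsection{Tightening}

\begin{lemma}\label{lem:tight}
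Let $\omega=\omega_k(\F)$, and let $\Phi_j$ be $k$-sweepouts with $\max\F\circ\Phi_j\le\omega+s_j^2$, where $0<s_j\to0$. There are $k$-sweepouts $\Phi_j'$, on the same parameter sets, such that
\begin{enumerate}
\item $\max_x\dd(\Phi_j(x),\Phi_j'(x))\to0$ and $\max\F\circ\Phi_j'\le\omega+Cs_j^2$;
\item every limit of slices with $\F(\Phi'_j(x_j))\ge\omega-o(s_j)$ is $\F$-stationary.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a $C^1$-dense sequence of smooth vector fields $X_n$. Choose $c_n>0$ with $\sum c_n\|X_n\|_{C^1}\|X_n\|_{C^l}<\infty$ for every $l$. On varifolds of bounded mass, the smooth vector field and the number
\[
Y_V=-\sum c_n\,\delta\F_V(X_n)X_n,\qquad G(V)=\sum c_n\,\delta\F_V(X_n)^2
\]
depend continuously on $V$. Moreover $G(V)=0$ only if $V$ is $\F$-stationary. Flowing $V$ by $Y_V$ for a time $s\le1$ changes $\F$ by at most $-sG(V)+Cs^2$. Obtain $\Phi_j'$ by flowing each slice for time $s_j$. Then (1) holds, and in (2) we have $G(\Phi_j(x_j))\to0$.
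\end{proof}

\section{Almost minimizing}\label{sec:am}

We now find almost minimizing slices, and record what the Simon--Smith theory says about their limits away from $E$.

\subsection{Definitions}

\begin{definition}
A sphere $\Sigma$ is \emph{$(\epsilon,\delta)$-almost minimizing for $\F$} in an open set $O$ if no isotopy $\varphi_s$ supported in $O$ satisfies both
\[
\F(\varphi_s\Sigma)\le\F(\Sigma)+\delta\ \text{ for all }s\in[0,1],\qquad \F(\varphi_1\Sigma)\le\F(\Sigma)-\epsilon.
\]
A sequence $\Sigma_j$ is \emph{almost minimizing} in $O$ if, for some $\epsilon_j\to0$, $\Sigma_j$ is $(\epsilon_j,\epsilon_j/8)$-almost minimizing in $O$ for all large $j$.
\end{definition}

The limit $V$ of such a sequence is $\F$-stationary and $\F$-stable in $O$. Indeed, suppose that the first or second variation of $\F$ at $V$ is negative along some vector field. The same then holds along the flow of $\Sigma_j$, uniformly on a fixed time interval. Flowing in the appropriate direction lowers $\F(\Sigma_j)$ monotonically by a fixed amount.

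\begin{theorem}[Simon--Smith]\label{thm:SS}
Let spheres $\Sigma_j$ converge to a varifold $V$ that is stationary in an open set $G\subset M$. Suppose that each point of $G$ is the center of a ball such that the sequence is almost minimizing for area in every annulus concentric with, and compactly contained in, the punctured ball, with the same $\epsilon_j$ throughout. Then $V$ is smooth in $G$. If $G=M$, the components of its support are spheres.
\end{theorem}

The first assertion is \cite[Theorem 7.1]{CD03}. It is stated there for $G=M$, but the proof is local: it constructs replacements in small annuli and applies \cite[Proposition 6.3]{CD03}. The second assertion is \cite[Theorem 1.6]{DP10}.

A tuple of open sets is \emph{separated} if any two members satisfy
\[
\dist(O,O')>\min(\diam O,\diam O').
\]
Fix an integer $D$ such that, for all small $\varrho$ and every $\varrho$-separated subset $\{x_v\}$ of $\mathbb{RP}^4$, each ball $B_{2\varrho}(x_v)$ meets at most $D$ of these balls, itself included. Put $L=6D^2$.

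\subsection{Existence of almost minimizing slices}

\begin{theorem}\label{thm:minmax}
Suppose $\omega=\omega_k(\F)>0$, and let $\Phi_j$ be a minimizing sequence. Then some sequence of its slices has a subsequential limit $V$ that is $\F$-stationary, with $\F(V)=\omega$. Moreover, there are spheres $\Sigma_j\to V$ and $\epsilon_j\to0$ such that $\Sigma_j$ is $(\epsilon_j,\epsilon_j)$-almost minimizing for $\F$ in at least one member of every separated $L$-tuple of admissible sets.
\end{theorem}
\begin{proof}
Take $s_j$ and $\Phi_j'$ from Lemma \ref{lem:tight}, and put $\epsilon=\epsilon_j=s_j^{3/2}$. Let $X'$ be the set of parameters where $\F\circ\Phi_j'\ge\omega-3D\epsilon$. For large $j$ these slices are spheres. By Lemma \ref{lem:tight}, it suffices to show that one of them has the stated minimizing property.

Suppose not. Each $x\in X'$ then has a separated $L$-tuple, with a violating isotopy in each member. For all nearby parameters, these isotopies raise $\F$ by at most $2\epsilon$ and finally lower it by at least $\epsilon/2$. Take $\varrho$ small and a maximal $\varrho$-separated set $\{x_v\}\subset X'$. By compactness, each $v$ has one tuple that works for all parameters in $B_{2\varrho}(x_v)$.

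Lemma \ref{lem:pick} selects $6D$ members from each tuple, so that the sets selected for intersecting balls are disjoint. Let $\varphi^v_s$ run the $6D$ isotopies of $v$ one after another. It raises $\F$ by at most $2\epsilon$ and finally lowers it by at least $3D\epsilon$.

Choose cutoffs $0\le\beta_v\le1$ supported in $B_{2\varrho}(x_v)$ and equal to $1$ on $B_\varrho(x_v)$. Apply all the maps $\varphi^v_{\beta_v(x)}$ to $\Phi_j'(x)$. At most $D$ of them are active at each $x$, and they have disjoint admissible supports. So $\F$ rises by at most $2D\epsilon$ everywhere, and falls by at least $D\epsilon$ on $X'$. The new $k$-sweepout has maximum at most $\omega+Cs_j^2-D\epsilon<\omega$, a contradiction.
\end{proof}

\subsection{Regularity away from a closed set}

\begin{definition}
Let $Z\subset M$ be closed. We write $V\in\M(Z)$ if for every $\eta>0$ there are $\epsilon\in(0,\eta)$ and a sphere $\Sigma$ with $\dd(\Sigma,V)<\eta$, such that $\Sigma$ is $(\epsilon,\epsilon)$-almost minimizing for area in at least one member of every separated $L$-tuple of open subsets of $M\setminus B_\eta(Z)$.
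\end{definition}

The varifold in Theorem \ref{thm:minmax} belongs to $\M(E)$. The class $\M(Z)$ increases with $Z$. If $V_j\in\M(Z_j)$ converge to $V$, and $Z_j\subset B_{\eta_j}(Z)$ with $\eta_j\to0$, then $V\in\M(Z)$ directly from the definition.

\begin{lemma}\label{lem:M}
\begin{enumerate}
\item If $Z$ is finite and $V\in\M(Z)$ is stationary, then $V$ is a disjoint union of minimal spheres with integer multiplicities.
\item Let $V_j\in\M(Z)$ be stationary in $M\setminus Z$ and converge to $m\Gamma$. Then a subsequence converges smoothly in $M\setminus(Z\cup Y)$ for some finite set $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $V\in\M(Z)$, take the spheres in the definition with $\eta\to0$. Apply Lemma \ref{lem:conc} to the classes of open sets in which they are almost minimizing. Theorem \ref{thm:SS} then gives (1). It also shows that each $V_j$ in (2) is smooth in $M\setminus Z$.

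Each $V_j$ is stable in one member of every separated $L$-tuple compactly contained in $M\setminus Z$. Apply Lemma \ref{lem:conc} to the classes of open sets in which $V_j$ is stable. Schoen's curvature estimate \cite{Sch83} then gives (2).
\end{proof}

\section{Passing to the limit}\label{sec:limit}

Throughout this section and the next, we assume the hypotheses of Theorem \ref{thm:B} and suppose that no minimal sphere has area $\omega=\omega_k$. We show here that a suitable $\F$ has the same min-max varifolds as the area.

\subsection{Choice of constants}
Let $\mathcal S$ be the finite set of minimal spheres $\Gamma$ for which $m=\omega/\operatorname{Area}(\Gamma)$ is an integer. By assumption $m\ge2$. Let $\mathcal C$ be the set of the corresponding varifolds $m\Gamma$. By Lemmas \ref{lem:M} and \ref{lem:frankel},
\begin{equation}\label{eq:crit}
\text{if $Z$ is finite, every stationary $V\in\M(Z)$ of mass $\omega$ lies in $\mathcal C$.}
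\end{equation}

On each $\Gamma\in\mathcal S$ choose $L$ points that lie on no other member of $\mathcal S$. These points form $P$, and $\Gamma_p$ is the member of $\mathcal S$ through $p$. Fix a small $R$ such that the balls $B_{11R}(p)$ are separated and $B_{11R}(p)$ meets no member of $\mathcal S$ other than $\Gamma_p$. Write $D_\varrho(p)$ for the geodesic disc in $\Gamma_p$.

Next fix $\kappa$ small. The two conditions on it appear in the proof of Theorem \ref{thm:isolated} and do not involve $r$ or $\tau$. For all sufficiently small $r<R$ the following hold.
\begin{enumerate}
\item[(a)] For each $\Gamma\in\mathcal S$, the surface $\Gamma\setminus E$ is connected and unstable.
\item[(b)] For each $p\in P$ there is $0\le\zeta\in C_c^\infty(D_R(p))$, equal to $1$ on $\Gamma_p\cap B_r(p)$, with
\[
I_p(\zeta):=-\int_{\Gamma_p}\zeta J\zeta-2K\int_{\Gamma_p}\chi_p\zeta^2<0.
\]
\end{enumerate}
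Both follow from logarithmic cutoffs. In (b), we can make $\|\zeta\|_{H^1}\to0$ as $r\to0$, while $K\int_{\Gamma_p}\chi_p\ge c\kappa$. Note that $\Gamma_p$ is minimal for the metric $(1-K\chi_pt_p^2)g$, and that $I_p$ is its second variation in this metric.

\subsection{An isolation theorem}

\begin{theorem}\label{thm:isolated}
Let $r$ be sufficiently small. Let $V_j$ be $r$-stationary varifolds that converge to $m\Gamma\in\mathcal C$, smoothly in $M\setminus(E\cup Y)$ for a finite set $Y$. Then $V_j=m\Gamma$ for large $j$.
\end{theorem}
\begin{proof}
We may assume $Y\cap E=\emptyset$. Assign a radius $\varrho$ to each $y\in P\cup Y$. For $y\in P$ take $\varrho=r$. For $y\in Y$ take $\varrho$ so small that $\overline B_{3\varrho}(y)$ meets $E\cup Y$ only at $y$, and misses $\Gamma$ if $y\notin\Gamma$. Let $f\ge0$ be smooth, supported in $B_{3\varrho}(y)$, and equal to $5\varrho^2-\dist(\cdot,y)^2$ on $B_{2\varrho}(y)$. On that ball $\tr_S\nabla^2f\le-3$.

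\medskip\noindent\emph{Step 1: Balls away from $\Gamma$.}
Let $y\notin\Gamma$, and test \eqref{eq:first} with $X=-\nabla f$. By \eqref{eq:U} we have $|X\cdot\nabla U|\le C\kappa$. For small $\kappa$ this gives
\[
\|V_j\|(B_{2\varrho}(y))\le C\|V_j\|(B_{3\varrho}(y)\setminus B_{2\varrho}(y)).
\]
Apply this first to the points of $Y$ and then to those of $P$. For large $j$, $V_j$ vanishes on all these balls. So only the points $p\in\Gamma$ contribute to $U$, and we write $t$ for their common function $t_p$.

\medskip\noindent\emph{Step 2: Height and tilt.}
Put $\eta_j^2=\int t^2\,d\|V_j\|$. If $\eta_j=0$ and $j$ is large, then $V_j$ is stationary and supported in $\Gamma$, so $V_j=m\Gamma$ by the constancy theorem \cite[41.1]{Sim83}. Suppose then that $\eta_j>0$ along a subsequence. Note that $a_p(V_j)=O(\eta_j)$; constants in $O(\cdot)$ may depend on $r$.

Near $\Gamma$ we have $\nabla^2t(\nabla t,\cdot)=0$ and $\Delta t=-(|A|^2+\Ric(\nu,\nu))t+O(t^2)$. Hence
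\begin{equation}\label{eq:hess}
\tr_S\nabla^2t=-(|A|^2+\Ric(\nu,\nu))\,t+O(t^2+|\nabla^St|^2).
\end{equation}
After extending the coefficient to $M$, this holds everywhere, since $t$ vanishes only on $\Gamma$. So, with $C_0$ depending only on $t$ and $g$,
\begin{equation}\label{eq:div}
\dv_S(t\nabla t)\ge\tfrac12|\nabla^St|^2-C_0t^2.
\end{equation}
Testing \eqref{eq:first} with $t\nabla t$ now gives $\int|\nabla^St|^2\,dV_j=O(\eta_j^2)$.

\medskip\noindent\emph{Step 3: The mean height vanishes.}
By Cauchy--Schwarz, a subsequence of the signed measures $\eta_j^{-1}t\|V_j\|$ converges to $mu\|\Gamma\|$ for some $u\in L^2(\Gamma)$. We may assume that the coefficients $\theta_p$ converge. Also
\[
\frac{a_p(V_j)}{\eta_j}\to\bar a_p=\frac{\int_\Gamma\chi_pu}{r^4/m+\int_\Gamma\chi_p}.
\]
Extend $\phi\in C^\infty(\Gamma)$ to $M$, constant along the normal geodesics near $\Gamma$. Take $X=\phi\nabla t-t\nabla\phi$. The cross terms in its divergence cancel, so \eqref{eq:hess} gives
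\[
\dv_SX=\phi\tr_S\nabla^2t-t\tr_S\nabla^2\phi=-t\,J\phi+O(t^2+|\nabla^St|^2).
\]
Moreover
\[
U\dv_SX+X\cdot\nabla U=\sum_p2\theta_pK\chi_p(t-a_p)\phi+O(t^2+\eta_j^2).
\]
Insert these in \eqref{eq:first}, divide by $\eta_j$, and let $j\to\infty$. We obtain
\begin{equation}\label{eq:lin}
Ju+\sum_p2\theta_pK\chi_p(u-\bar a_p)=0
\end{equation}
in distributions. In particular $u$ is smooth.

The expression $\int_\Gamma\chi_p(u-\bar a_p)w$ is the symmetric bilinear form of the nonnegative quadratic form
\[
q_p(w)=\min_a\Big\{\int_\Gamma\chi_p(w-a)^2+\frac{r^4}{m}a^2\Big\}.
\]
Taking for $a$ the mean of $w$ on $\Gamma\cap B_r(p)$, the Poincar\'e inequality gives $q_p(w)\le Cr^2\|w\|_{H^1}^2$, with $C$ independent of $r$. So \eqref{eq:lin} yields $\|Ju\|_{H^{-1}}\le C\kappa\|u\|_{H^1}$. Since $\Gamma$ is nondegenerate, $u=0$ if $\kappa$ is small.

\medskip\noindent\emph{Step 4: Every sheet has vanishing height.}
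The normalized sheets $u_j^\alpha/\eta_j$ are locally bounded in $L^2$ on $\Gamma\setminus(E\cup Y)$. They solve linear equations whose operators tend to $J$. So they subconverge smoothly to Jacobi fields $v^1\le\dots\le v^m$, whose average is $u=0$.

The difference $v^m-v^1$ is either zero or positive. It cannot be positive, because $\Gamma\setminus(E\cup Y)$ is unstable by (a). Hence every $v^\alpha$ vanishes, and
\begin{equation}\label{eq:small}
\int_Wt^2\,d\|V_j\|=o(\eta_j^2)
\end{equation}
for each compact $W\subset M\setminus(E\cup Y)$.

\medskip\noindent\emph{Step 5: No concentration.}
Let $y\in(P\cup Y)\cap\Gamma$, and take $X=ft\nabla t-\frac12t^2\nabla f$. Then
\[
\dv_SX=f\dv_S(t\nabla t)-\tfrac12t^2\tr_S\nabla^2f.
\]
By \eqref{eq:div}, this is at least $t^2$ on $B_{2\varrho}(y)$ when $\varrho$ is small, and at least $-Ct^2$ elsewhere. If $y\in Y$, then $U=0$ on the support of $X$. If $y=p\in P$, then $|X|\le Cr^2|t|$ on $B_r(p)$, and \eqref{eq:U} gives $|X\cdot\nabla U|\le C\kappa(t^2+a_p^2)$ with $C$ independent of $r$. For small $\kappa$, \eqref{eq:first} therefore implies
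\[
\int_{B_{2\varrho}(y)}t^2\,d\|V_j\|\le C\int_{B_{3\varrho}(y)\setminus B_{2\varrho}(y)}t^2\,d\|V_j\|+C\sum_pa_p(V_j)^2.
\]
The last term is $o(\eta_j^2)$, since $\bar a_p=0$. Applying the inequality first on $Y$ and then on $P$, we extend \eqref{eq:small} to $W=M$. This contradicts the definition of $\eta_j$.
\end{proof}

\subsection{The min-max varifold of the perturbed functional}

\begin{proposition}\label{prop:exact}
If $r$ is small, and $\tau$ is small depending on $r$, then every $\F$-stationary $V\in\M(E)$ with $\F(V)=\omega_k(\F)$ lies in $\mathcal C$.
\end{proposition}
\begin{proof}
Write $E_r$ for $E$. We first claim that, for small $r$, every stationary varifold of mass $\omega$ in $\M(E_r)$ lies in $\mathcal C$. Otherwise take counterexamples $V_j$ with $r_j\to0$. A subsequence converges to a stationary varifold in $\M(P)$, which is some $m\Gamma\in\mathcal C$ by \eqref{eq:crit}. Fix $r_0$ for which Theorem \ref{thm:isolated} holds. For large $j$, $V_j$ is $r_0$-stationary and lies in $\M(E_{r_0})$. Lemma \ref{lem:M} and Theorem \ref{thm:isolated} give $V_j=m\Gamma$ along a subsequence, which proves the claim.

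Fix such an $r$, and let $V_j$ be as in the statement, with $\tau_j\to0$. Their masses tend to $\omega$. If $\theta_p\ne0$, then $Q_p(V_j)\le2\tau_j$. So \eqref{eq:U} and Cauchy--Schwarz give
\[
\int(U+|\nabla U|)\,d\|V_j\|\to0.
\]
Any subsequential limit is therefore stationary and lies in $\M(E)$. By the claim it lies in $\mathcal C$. Lemma \ref{lem:M} and Theorem \ref{thm:isolated} again give $V_j\in\mathcal C$ along a subsequence, and the proposition follows.
\end{proof}

From now on we fix such $r$ and $\tau$, with $\omega_k(\F)>0$.

\section{Multiplicity one}\label{sec:mult}

We show that $m\Gamma$ is not almost minimizing for $\F$ near any point of $P\cap\Gamma$. We begin with a lemma that produces sheets and involves no minimization.

\subsection{Opening a hole}
In this subsection, $D_\varrho$ is the disc of radius $\varrho$ about $0$ in $\R^2$.

\begin{lemma}\label{lem:hole}
Let $(x,z)$ be coordinates on $M$ near a closed cylinder $\overline D_8\times[-1,1]$. Let closed embedded surfaces $\Sigma^i$ converge, near this cylinder, to the plane $\{z=0\}$ with multiplicity $m$. After passing to a subsequence, there are an integer $0\le n\le m$ and isotopies $\Psi^i_s$ supported in $D_8\times(-1,1)$ with the following properties.
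\begin{enumerate}
\item For any $s_i\in[0,1]$, every weak limit of the area measures of $\Psi^i_{s_i}(\Sigma^i)$ is, in the cylinder, at most $m$ times the area measure of $\{z=0\}$.
\item In $D_1\times(-\frac12,\frac12)$, the surface $\Psi^i_1(\Sigma^i)$ consists of $n$ disjoint graphs over $D_1$, which tend smoothly to zero.
\end{enumerate}
\end{lemma}
\begin{proof}
We work in the closed cylinder with the Euclidean metric of the coordinates.

\medskip\noindent\emph{Step 1: Choice of a vertical line.}
Varifold convergence gives numbers $e_i\to0$ with $\int_{\Sigma^i}(|z|+|\nabla^Sz|)<e_i^2$. For $x_0\in D_1$, let $\Sigma^i(x_0)$ be the set of points of $\Sigma^i$ over $x_0$. By the area formula, its cardinality has average at most $m+o(1)$. So it has at most $m$ points for a fraction at least $1/(2m+2)$ of all $x_0$. The two quantities
\begin{equation}\label{eq:center}
\sum_{\Sigma^i(x_0)}|z|,\qquad \int_{\Sigma^i}\frac{|\nabla^Sz|}{|x-x_0|}
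\end{equation}
have averages $O(e_i^2)$, by the area formula and Fubini's theorem.

Hence we can choose a regular value $x_0=x_0^i$ of the projection, with $n\le m$ preimages, at which both quantities in \eqref{eq:center} are at most $e_i$. We may assume that $n$ is constant. For small $\rho=\rho_i$, the part of $\Sigma^i$ over $\{|x-x_0|\le\rho\}$ consists of $n$ disjoint graphs with $|z|\le2e_i$. We take $\rho_i\to0$.

\medskip\noindent\emph{Step 2: The isotopy.}
Fix a smooth concave function $b$ on $[0,\infty)$ with $b(0)=0$, $0<b'\le2$ on $[0,1)$, and $b=1$ on $[1,\infty)$. Fix a cutoff $0\le\beta\le1$ supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. Use the coordinates $(\sigma,\vartheta,z)$, where $\sigma=|x-x_0|^2$ and $\vartheta$ is the angle about $x_0$. Define
\[
\Psi_s(\sigma,\vartheta,z)=(H,\vartheta,z),\qquad H=\sigma+9s\beta(z)\big(b(\sigma/\rho^2)-b(\sigma/36)\big).
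\]
We have $\partial_\sigma H\ge\frac12$, $H=\sigma$ for $\sigma\ge36$, and $H/\sigma$ is smooth and positive. So $\Psi_s$ is an isotopy with the required support.

On $\{\sigma\le\rho^2,\ |z|\le\frac12\}$, the map $\Psi_1$ expands each horizontal disc to one of radius close to $3$ about $x_0$. This disc contains $\overline D_1$. As $\rho\to0$ with $i$ fixed, the images of the $n$ graphs converge smoothly over $\overline D_1$ to constants. So (2) holds if $\rho_i$ is small enough.

\medskip\noindent\emph{Step 3: The area.}
Concavity of $b$ gives $\sigma\partial_\sigma H\le2H$. Also $H$ and $\partial_zH$ are bounded independently of $\rho$. Since $dx^1\wedge dx^2=\frac12d\sigma\wedge d\vartheta$, we have
\begin{align*}
\Psi_s^*(dx^1\wedge dx^2)&=\partial_\sigma H\,dx^1\wedge dx^2+\tfrac12\partial_zH\,dz\wedge d\vartheta,\\
\Psi_s^*(dz\wedge dx^1)&=dz\wedge\Big(\frac{\partial_\sigma H}{2\sqrt H}\cos\vartheta\,d\sigma-\sqrt H\sin\vartheta\,d\vartheta\Big),
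\end{align*}
and similarly for $dz\wedge dx^2$. Here $|d\sigma|=2\sqrt\sigma$ and $|d\vartheta|=1/\sqrt\sigma$. So every term containing $dz$, restricted to a plane $S$, is bounded by $C|\nabla^Sz|/|x-x_0|$. By \eqref{eq:center}, these terms have integral $O(e_i)$ on $\Sigma^i$.

The area element of $g$ on any plane is at most
\[
\lambda\,|dx^1\wedge dx^2|+C|dz\wedge dx^1|+C|dz\wedge dx^2|,
\]
where $\lambda(x,z)$ is the $g$-area density of the horizontal planes. Thus, up to a measure of mass $O(e_i)$, the area measure of $\Psi_s(\Sigma^i)$ is at most $\lambda\mu_i$. Here $\mu_i$ is the image under $\Psi_s$ of the measure $\partial_\sigma H\,|dx^1\wedge dx^2|$ on $\Sigma^i$.

Pass to a subsequence along which $x_0^i$ and $s_i$ converge, to $x_0$ and $s$. Let $\Delta$ be the disc of radius $3\sqrt s$ about $x_0$. The $n$ graphs over $\{\sigma\le\rho^2\}$ contribute $n\,dx$ on $\Delta\times\{0\}$ to the limit of $\mu_i$.

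On $\{\sigma\ge\rho^2\}$ we have $H=\sigma+9s\beta(z)(1-b(\sigma/36))$. This expression is independent of $\rho$, and $\partial_\sigma H\le1$ there. On $\{z=0\}$ it defines a diffeomorphism from $D_8\setminus\{x_0\}$ onto $D_8\setminus\overline\Delta$, with Jacobian $\partial_\sigma H$. The measures $|dx^1\wedge dx^2|$ on $\Sigma^i$ converge to $m\,dx$ on $\{z=0\}$, which gives no mass to the axis. So this part contributes $m\,dx$ on $(D_8\setminus\overline\Delta)\times\{0\}$. Since $n\le m$, this proves (1).
\end{proof}

\subsection{Separation of sheets}

\begin{proposition}\label{prop:separate}
Let $m\Gamma\in\mathcal C$ and $p\in P\cap\Gamma$. There are no spheres $\Sigma_j\to m\Gamma$ and numbers $\epsilon_j\to0$ such that $\Sigma_j$ is $(\epsilon_j,\epsilon_j)$-almost minimizing for $\F$ in $B_{11R}(p)$.
\end{proposition}
\begin{proof}
Suppose that there are. Write $B'=B_{10R}(p)$, $B''=B_{11R}(p)$ and $t=t_p$. In Fermi coordinates, the cylinder $N=\overline{D_{9R}(p)}\times[-2R,2R]$ lies in $B'$.

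\medskip\noindent\emph{Step 1: Constrained minimizers stay near $m\Gamma$.}
Let $\mathcal R_j$ be the set of spheres reached from $\Sigma_j$ by isotopies supported in $B'$ along which $\F<\F(\Sigma_j)+\epsilon_j/2$. By concatenation, each of them is $(2\epsilon_j,\epsilon_j/2)$-almost minimizing for $\F$ in $B''$. We claim that
\begin{equation}\label{eq:near}
\sup_{\Sigma\in\mathcal R_j}\dd(\Sigma,m\Gamma)\to0.
\end{equation}

Suppose not. Since $\mathcal R_j$ is path connected, for each small $d>0$ there is a limit $W_d$ of members of the sets $\mathcal R_j$ with $\dd(W_d,m\Gamma)=d$. It equals $m\Gamma$ outside $\overline{B'}$ and is $\F$-stationary in $B''$. So it is $\F$-stationary in $M$. In $B''\setminus\overline B_r(p)$ it is stable, and it is smooth by Theorem \ref{thm:SS}. By the curvature estimate, $W_d\to m\Gamma$ smoothly in $M\setminus E$ as $d\to0$. This contradicts Theorem \ref{thm:isolated}, and \eqref{eq:near} follows.

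For each $j$, choose $\Sigma^i\in\mathcal R_j$ with $\F(\Sigma^i)\to\inf_{\mathcal R_j}\F$ and $\Sigma^i\to V=V_j$ as $i\to\infty$. By \eqref{eq:near}, $V_j\to m\Gamma$. With $j$ fixed and $\delta=\epsilon_j/4$, we have:
\begin{equation}\label{eq:min}
\begin{gathered}
\text{for every $\eta>0$ and all large $i$,}\\
\text{$\Sigma^i$ is $(\eta,\delta)$-almost minimizing for $\F$ in $B'$.}
\end{gathered}
\end{equation}
In particular, $V$ is $\F$-stationary and $\F$-stable in $B'$. We have gained that $\delta$ does not shrink as $i\to\infty$.

\medskip\noindent\emph{Step 2: $V$ is smooth for a fixed metric.}
Put $a=a_p(V)$ and $g_a=(1-K\chi_p(t-a)^2)g$. For large $j$ we have $Q_p(V)<\tau/2$. Let $W$ be a varifold with $Q_p(W)\le\tau$ that agrees with $V$ outside $\overline{B'}$. Completing the square in \eqref{eq:Q} gives
\begin{equation}\label{eq:frozen}
\F(W)=f(W)+\frac{K\,\ell(W)^2}{r^4+\int\chi_p\,d\|W\|},\qquad \ell(W)=\int\chi_p(t-a)\,d\|W\|-r^4a,
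\end{equation}
where $f$ is the $g_a$-area plus a constant. Since $\ell(V)=0$, $V$ is $g_a$-stationary in $B'$.

Let $y\in N$. Cut off the function $\zeta$ of (b) near the projection of $y$ to $\Gamma$. This gives $\zeta_y\ge0$ with $I_p(\zeta_y)<0$ and $\int_\Gamma\chi_p\zeta_y>0$. Extend $\zeta_y\nu$ to a vector field $Z_y$ supported in $B'$ that vanishes on a ball $B_y\subset B'$ about $y$. Finitely many of these balls cover $N$, and they do not depend on $j$. As $j\to\infty$ we have $a\to0$, and
\[
\delta^2f_V(Z_y)\to mI_p(\zeta_y)<0,\qquad \delta\ell_V(Z_y)\to m\int_\Gamma\chi_p\zeta_y>0.
\]
So, for large $j$, the flow of $Z_y$ can give $\ell(V)$ any small value without increasing $f(V)$. This has two consequences.

First, $V$ is $g_a$-stable in $B_y$. Otherwise $Z_y$ and a destabilizing field supported in $B_y$ span a plane on which $\delta^2f_V$ is negative definite. Some nonzero field in this plane has $\delta\ell_V=0$. By \eqref{eq:frozen}, it has $\delta^2\F_V<0$, a contradiction.

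Second, the sequence $\Sigma^i$ is almost minimizing for $g_a$-area near each $y'\in B_y$. To see this, take $\varrho$ and $\delta'$ small, with $B_\varrho(y')\subset B_y$. Suppose that, for some $\eta>0$ and infinitely many $i$, an isotopy supported in $B_\varrho(y')$ raises $f(\Sigma^i)$ by at most $\delta'$ and finally lowers it by $\eta$. By the monotonicity formula for $V$, the area inside $B_\varrho(y')$ stays below $C(\varrho^2+\delta')$ during the isotopy. So $|\ell|\le C(\varrho^2+\delta')$ and $Q_p<\tau$ throughout.

Now flow by $Z_y$ until $\ell=0$. The two supports are disjoint, so this raises $f$ by at most $o(1)$ as $i\to\infty$. If $\varrho$ and $\delta'$ are small enough, \eqref{eq:frozen} shows that the combined isotopy raises $\F$ by less than $\delta$. At its end,
\[
\F=f\le f(\Sigma^i)-\eta+o(1)\le\F(\Sigma^i)-\eta+o(1).
\]
This contradicts \eqref{eq:min}.

By Theorem \ref{thm:SS}, applied in the metric $g_a$, $V$ is a smooth stable $g_a$-minimal surface in each $B_y$.

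\medskip\noindent\emph{Step 3: The sheets of $V$ coincide.}
By the curvature estimate, for large $j$ the varifold $V_j$ is, in $N$, a sum of $g_a$-minimal graphs $u^1\le\dots\le u^m$. These tend smoothly to zero as $j\to\infty$. Suppose that $u^m\not\equiv u^1$ for infinitely many $j$. By the Harnack inequality, the differences $u^m-u^1$, normalized at $p$, subconverge to a positive solution of $(J+2K\chi_p)v=0$ on $D_{9R}(p)$. This contradicts $I_p(\zeta)<0$.

So we can fix a large $j$ for which $V=m\Gamma'$ in $N$, where $\Gamma'$ is the $g_a$-minimal graph of a small function $u$. We may also assume that the second variation $I'$ of the $g_a$-area of $\Gamma'$ along $\zeta\partial_t$ is negative, since $I'\to I_p(\zeta)$ as $j\to\infty$.

\medskip\noindent\emph{Step 4: Pulling the sheets apart.}
Apply Lemma \ref{lem:hole} to $\Sigma^i$ in the coordinates $(x/R,(t-u(x))/R)$, where $x$ is a normal coordinate on $\Gamma$ at $p$. By part (1) of that lemma and \eqref{eq:mono},
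\[
\max_s\F(\Psi^i_s\Sigma^i)\le\F(V)+o(1)=\F(\Sigma^i)+o(1).
\]
If $n<m$, then part (2) and \eqref{eq:mono} show that $\F(\Psi^i_1\Sigma^i)$ is smaller than $\F(V)$ by a fixed amount. This contradicts \eqref{eq:min}. Hence $n=m$.

Over $D_R(p)$, the surface $\Psi^i_1\Sigma^i$ now has $m$ disjoint graphs that converge smoothly to $\Gamma'$, and it has no other points with $|t-u|<R/2$. Add $s\zeta$ to the top graph, and subtract $s\zeta/(m-1)$ from the others. For $0\le s\le s_0$, with $s_0$ small and independent of $i$, the graphs remain disjoint and inside this region. So the motion is induced by an isotopy supported in $B'$.

Let $V^s$ be obtained from $V$ by the same motion of its $m$ sheets. The limits of the area measures at time $s$ are at most $\|V^s\|$. The first order changes of $\ell$ cancel, so $\ell(V^s)=O(s^2)$. Since $\Gamma'$ is $g_a$-minimal, \eqref{eq:frozen} gives
\[
\F(V^s)=\F(V)+\frac{m}{2(m-1)}\,I's^2+o(s^2).
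\]
For small $s_0$, this is less than $\F(V)$ on $(0,s_0]$. By \eqref{eq:mono}, the whole isotopy raises $\F(\Sigma^i)$ by $o(1)$ and finally lowers it by a fixed amount. This contradicts \eqref{eq:min}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
Suppose that the theorem fails, and choose $\F$ as in Section \ref{sec:limit}. Take $V$ and $\Sigma_j$ from Theorem \ref{thm:minmax}. By Proposition \ref{prop:exact}, $V=m\Gamma\in\mathcal C$. The balls $B_{11R}(p)$, $p\in P\cap\Gamma$, form a separated $L$-tuple of admissible sets. Along a subsequence, $\Sigma_j$ is therefore $(\epsilon_j,\epsilon_j)$-almost minimizing for $\F$ in one fixed ball of this tuple. This contradicts Proposition \ref{prop:separate}.\qed

\section{Existence of minimal spheres}\label{sec:spheres}

We first count minimal spheres when none of bounded area is stable. We then reduce the general case to this one.

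\subsection{Metrics without stable spheres}

\begin{proposition}\label{prop:count}
Let $1\le k\le4$ and $\Lambda>\omega_k$. If $M$ has no stable minimal sphere of area at most $\Lambda$, then it has at least $k$ minimal spheres of area at most $\Lambda$.
\end{proposition}
\begin{proof}
We may assume that there are finitely many minimal spheres of area at most $\Lambda$. Take a small closed ball $\overline B$ disjoint from them.

Suppose that $\omega_{l-1}=\omega_l$ for some $l\le k$. Lemma \ref{lem:bisect} turns a minimizing sequence for $\omega_l$ into one for $\omega_{l-1}$, all of whose slices have area at least $c$ in $B$. Apply Theorem \ref{thm:minmax} with $P=\emptyset$, and then Lemma \ref{lem:M}. We obtain a union of minimal spheres of mass $\omega_l$ that meets $\overline B$, which is impossible. Hence $\omega_1<\dots<\omega_k$.

Choose bumpy metrics $g_j\to g$. By Theorem \ref{thm:compact}, any sequence of $g_j$-minimal spheres of area at most $\Lambda$ subconverges smoothly, with multiplicity one, to an unstable sphere. So for large $j$ all these $g_j$-minimal spheres are unstable. Being nondegenerate, they are finite in number, again by Theorem \ref{thm:compact}. For each $l\le k$, Theorem \ref{thm:B} gives one of area $\omega_l(g_j)$. Their limits have the distinct areas $\omega_1,\dots,\omega_k$.
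\end{proof}

\subsection{Construction of long caps}
Let $N\subset M$ be a closed ball whose boundary $S$ is a strictly stable minimal sphere. Foliate a neighborhood of $S$ by the normal graphs of small multiples of the first eigenfunction, and follow the curves orthogonal to the leaves. This gives coordinates $(x,s)\in S\times[-1,1]$, in which $N$ is $\{s\le0\}$ and
\[
g=n^2ds^2+e^{\psi}\gamma_s.
\]
Here the metrics $\gamma_s$ on $S$ all have the same area form. The leaves have mean curvature $\partial_s\psi/n$. So $\partial_s\psi<0$ for $s<0$, and $\partial_s\psi=0$ at $s=0$. We call $N\setminus\{s>-1\}$ the \emph{core}.

Keep $n$ and $\gamma_s$ for $s\le0$. Continue them smoothly to all $s\ge0$, with the same area form, so that they are independent of $s$ for $s\ge1$. Fix a smooth function $h:\R\to(-\infty,0)$ with $h'>0$, with bounded first and second derivatives, and with $h(s)=s$ for $s\le-1$. On $S\times[-1,j]$ set
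\[
g_j=n^2ds^2+e^{\psi_j}\gamma_s,\qquad \psi_j(x,s)=\psi\big(x,h(js)/j\big).
\]
Then $g_j=g$ for $s\le-1/j$, and $\partial_s\psi_j<0$ everywhere. Since $\partial_s\psi(x,0)=0$, the functions $\psi_j$ are bounded in $C^2$ and converge in $C^1$ to $\psi(x,\min(s,0))$. The limit metric $\hat g$ equals $g$ on $N$. It is smooth for $s>0$, and all its leaves with $s\ge0$ are minimal.

Close the end $s=j$ by a ball, as follows. On $[j,j+2]$, deform $n$ to $1$ and the leaves to round spheres, shrinking the leaves fast enough that their area forms stay strictly decreasing. Finish with a rotationally symmetric cap whose leaves shrink to a tip. These balls can be chosen uniformly bi-Lipschitz to one another.

Together with the core, this defines a smooth Riemannian three-sphere $M_j$. Outside the core, the mean curvature vector of each leaf is nonzero and points toward the tip.

\begin{lemma}\label{lem:confine}
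Given $\Lambda$, for large $j$ every minimal sphere in $M_j$ of area at most $\Lambda$ lies in $N\setminus\{s\ge-1/j\}$, where $g_j=g$.
\end{lemma}
\begin{proof}
Suppose that $\Gamma_j$ are counterexamples. Each meets the core, by the maximum principle at a minimum of $s$. The geometry is uniformly bounded on $\{s\le j\}$. So the monotonicity formula confines the $\Gamma_j$ to a fixed compact set.

A subsequence converges to a $\hat g$-stationary varifold $V$, with Hausdorff convergence of the supports. The Gauss--Bonnet formula bounds $\int_{\Gamma_j}|A|^2$. This bounds the first variations with respect to a fixed smooth metric, so $V$ is integral by Allard's compactness theorem \cite{All72}. Its support is connected and meets both the core and $\{s\ge0\}$.

Let $s_*\ge0$ be the maximum of $s$ on the support. The leaf $\{s=s_*\}$ is minimal. If $s_*>0$, then $\hat g$ is smooth near this leaf. If $s_*=0$, then $V$ is stationary for $g$. In either case we can apply the strong maximum principle \cite[Theorem 4]{Whi10}: if a stationary integral varifold lies on one side of a connected minimal hypersurface and touches it, then that hypersurface is a component of its support. So the support is the leaf, which misses the core. This is a contradiction.
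\end{proof}

\subsection{Width upper bound}

\begin{lemma}\label{lem:width}
The widths $\omega_2(M_j)$ are bounded independently of $j$.
\end{lemma}
\begin{proof}
Write the points of $\mathbb S^3$ as $(\cos\vartheta,\xi\sin\vartheta)$, with $\xi\in\mathbb S^2$. The manifold $M_j$ consists of two balls of uniformly bounded shape, joined by a cylinder with uniformly controlled cross-sections. So we can identify it with $\mathbb S^3$ in such a way that, away from the poles,
\[
g_j\le C(T^2d\vartheta^2+g_{\mathbb S^2}),
\]
where $T$ depends on $j$ and $C$ does not. By the area and coarea formulas, the area of a surface $\Sigma$ in this product metric is at most
\begin{equation}\label{eq:product}
\int_{\mathbb S^2}\#\big(\Sigma\cap\{\xi=\xi_0\}\big)\,d\xi_0+T\int_0^\pi\operatorname{length}_{\mathbb S^2}\big(\Sigma\cap\{\vartheta=\vartheta_0\}\big)\,d\vartheta_0.
\end{equation}

Consider the $2$-sweepout $\{a_0+a_1\cos\vartheta+a_2\xi_1\sin\vartheta=0\}$, with $a_0^2+a_1^2+a_2^2=1$. Apply to it the map $(\vartheta,\xi)\mapsto(\vartheta,\mu(\xi))$, where $\mu$ is a M\"obius transformation of $\mathbb S^2$ that sends $\{\xi_1\le1-\eta\}$ into a disc of radius $\eta$.

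Almost every meridian meets a given slice at most twice. So the first term of \eqref{eq:product} is at most $8\pi$. Almost every cross-section is a circle, a point or empty, and thus has length at most $2\pi$. Its length is at most $2\pi\eta$ unless
\[
|a_0+a_1\cos\vartheta_0+a_2\sin\vartheta_0|\le\eta.
\]
The measure of this set of $\vartheta_0$ tends to zero with $\eta$, uniformly in $(a_0,a_1,a_2)$. So the second term is at most $1$ for small $\eta$.

Finally, we make the map smooth at the poles. In polar caps of radius $\varrho$, interpolate between $\mu$ and the identity along a fixed isotopy, rescaled to size $\varrho$. The Lipschitz constant is independent of $\varrho$, so this adds area $O(\varrho^2)$ for fixed $j$ and $\mu$. Hence $\omega_2(M_j)\le C(8\pi+1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
We may assume that $M$ contains finitely many minimal spheres. If none is stable, Proposition \ref{prop:count} with $k=4$ gives four. This covers the case $\Ric_g>0$.

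Otherwise, let $S_0$ be a stable minimal sphere. It bounds two balls. In each of them choose a ball $N$ that is minimal, under inclusion, among the balls bounded by stable minimal spheres. By hypothesis $\partial N$ is strictly stable, and by minimality the interior of $N$ contains no stable minimal sphere.

Form the manifolds $M_j$, and use Lemma \ref{lem:width} to fix $\Lambda>\sup_j\omega_2(M_j)$. By Lemma \ref{lem:confine}, for large $j$ every minimal sphere of $M_j$ with area at most $\Lambda$ is a $g$-minimal sphere in the interior of $N$. It is therefore unstable. Proposition \ref{prop:count}, applied to $M_j$ with $k=2$, gives two such spheres. The two balls $N$ have disjoint interiors, which miss $S_0$. So in this case $M$ contains at least five minimal spheres.\qed

\appendix
\section{Picking arguments}

The following are versions of the combinatorial lemmas in \cite{Pit81,CD03,CGK18}.

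\begin{lemma}\label{lem:pick}
Consider a finite graph in which each vertex has fewer than $D$ neighbors and carries a separated tuple of $nD$ open sets. One can select $n$ sets at each vertex so that the sets selected at adjacent vertices are disjoint.
\end{lemma}
\begin{proof}
Among the remaining sets at all unfinished vertices, select one of least diameter. Then delete the sets that meet it from the lists of its unfinished neighbors. By separation, this deletes at most one set from each list. Each vertex therefore loses at most $n(D-1)$ sets in total, and the process can be continued until every vertex has $n$.
\end{proof}

\begin{lemma}\label{lem:conc}
Let $Z\subset M$ be closed, and let $\mathcal P_j$ be classes of open sets, each closed under taking open subsets. Suppose that every separated $L$-tuple compactly contained in $M\setminus Z$ has, for each large $j$, a member in $\mathcal P_j$. After passing to a subsequence, there is a finite set $Y\subset M\setminus Z$ with the following properties.
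\begin{enumerate}
\item Each point outside $Z\cup Y$ has a neighborhood that lies in $\mathcal P_j$ for all large $j$.
\item If $y\in Y$, or if $Z$ is finite and $y\in Z$, then each annulus about $y$ with positive inner radius and sufficiently small outer radius lies in $\mathcal P_j$ for all large $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a countable base of $M\setminus Z$. Pass to a subsequence along which each basic set is either \emph{good}, meaning that it lies in $\mathcal P_j$ for all large $j$, or \emph{bad}, meaning that it lies in $\mathcal P_j$ for only finitely many $j$. Let $Y$ be the set of points with no good basic neighborhood. Any $L$ such points would have a separated tuple of bad neighborhoods. So $|Y|<L$, and (1) holds.

For the finitely many points $y$ in (2), pass to a further subsequence along which each annulus with rational radii is good or bad. Suppose that there are bad annuli about $y$ with arbitrarily small outer radius. Choose $L$ of them, each with outer radius less than a quarter of the preceding inner radius. They form a separated tuple, a contradiction. This proves (2).
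\end{proof}

\begin{thebibliography}{KMN20}

\bibitem[All72]{All72} W. K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. 95 (1972), 417--491.

\bibitem[Alm76]{Alm76} F. J. Almgren, \emph{Existence and regularity almost everywhere of solutions to elliptic variational problems with constraints}, Mem. Amer. Math. Soc. 4 (1976), no. 165.

\bibitem[CS85]{CS85} H. I. Choi and R. Schoen, \emph{The space of minimal embeddings of a surface into a three-dimensional manifold of positive Ricci curvature}, Invent. Math. 81 (1985), 387--394.

\bibitem[CD03]{CD03} T. H. Colding and C. De Lellis, \emph{The min-max construction of minimal surfaces}, Surveys in Differential Geometry VIII, International Press, 2003, 75--107.

\bibitem[CGK18]{CGK18} T. H. Colding, D. Gabai and D. Ketover, \emph{On the classification of Heegaard splittings}, Duke Math. J. 167 (2018), 2833--2856.

\bibitem[DP10]{DP10} C. De Lellis and F. Pellandini, \emph{Genus bounds for minimal surfaces arising from min-max constructions}, J. Reine Angew. Math. 644 (2010), 47--99.

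\bibitem[FF60]{FF60} H. Federer and W. H. Fleming, \emph{Normal and integral currents}, Ann. of Math. 72 (1960), 458--520.

\bibitem[HK19]{HK19} R. Haslhofer and D. Ketover, \emph{Minimal 2-spheres in 3-spheres}, Duke Math. J. 168 (2019), 1929--1975.

\bibitem[KMN20]{KMN20} D. Ketover, F. C. Marques and A. Neves, \emph{The catenoid estimate and its geometric applications}, J. Differential Geom. 115 (2020), 1--26.

\bibitem[MSY82]{MSY82} W. Meeks, L. Simon and S.-T. Yau, \emph{Embedded minimal surfaces, exotic spheres, and manifolds with positive Ricci curvature}, Ann. of Math. 116 (1982), 621--659.

\bibitem[Pit81]{Pit81} J. T. Pitts, \emph{Existence and regularity of minimal surfaces on Riemannian manifolds}, Mathematical Notes 27, Princeton University Press, 1981.

\bibitem[SS23]{SS23} L. Sarnataro and D. Stryker, \emph{Optimal regularity for minimizers of the prescribed mean curvature functional over isotopies}, arXiv preprint, 2023.

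\bibitem[Sch83]{Sch83} R. Schoen, \emph{Estimates for stable minimal surfaces in three-dimensional manifolds}, Seminar on minimal submanifolds, Ann. of Math. Stud. 103, 1983, 111--126.

\bibitem[Sha17]{Sha17} B. Sharp, \emph{Compactness of minimal hypersurfaces with bounded index}, J. Differential Geom. 106 (2017), 317--339.

\bibitem[Sim83]{Sim83} L. Simon, \emph{Lectures on geometric measure theory}, Australian National University, 1983.

\bibitem[Smi82]{Smi82} F. R. Smith, \emph{On the existence of embedded minimal 2-spheres in the 3-sphere, endowed with an arbitrary Riemannian metric}, Ph.D. thesis, University of Melbourne, 1982.

\bibitem[Son23]{Son23} A. Song, \emph{Existence of infinitely many minimal hypersurfaces in closed manifolds}, Ann. of Math. 197 (2023), 859--895.

\bibitem[Tal26]{Tal26} T. Talipov, \emph{Minimal spheres and scalar curvature}, arXiv:2605.21607.

\bibitem[WZ23a]{WZ23} Z. Wang and X. Zhou, \emph{Existence of four minimal spheres in $S^3$ with a bumpy metric}, arXiv:2305.08755.

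\bibitem[WZ23b]{WZ23b} Z. Wang and X. Zhou, \emph{Improved $C^{1,1}$ regularity for multiple membranes problem}, arXiv preprint, 2023.

\bibitem[WZ26]{WZ26} Z. Wang and X. Zhou, \emph{Existence of two embedded minimal spheres in $S^3$ with an arbitrary metric}, arXiv:2607.08631.

\bibitem[Whi91]{Whi91} B. White, \emph{The space of minimal submanifolds for varying Riemannian metrics}, Indiana Univ. Math. J. 40 (1991), 161--200.

\bibitem[Whi10]{Whi10} B. White, \emph{The maximum principle for minimal varieties of arbitrary codimension}, Comm. Anal. Geom. 18 (2010), 421--432.

\bibitem[Whi17]{Whi17} B. White, \emph{On the bumpy metrics theorem for minimal submanifolds}, Amer. J. Math. 139 (2017), 1149--1155.

\bibitem[Whi18]{Whi18} B. White, \emph{On the compactness theorem for embedded minimal surfaces in 3-manifolds with locally bounded area and genus}, Comm. Anal. Geom. 26 (2018), 659--678.

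\bibitem[Yau82]{Yau82} S.-T. Yau, \emph{Problem section}, Seminar on Differential Geometry, Ann. of Math. Stud. 102, 1982, 669--706.

\bibitem[Zho20]{Zho20} X. Zhou, \emph{On the multiplicity one conjecture in min-max theory}, Ann. of Math. 192 (2020), 767--820.

\end{thebibliography}
\end{document}
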